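\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\odd}{\mathrm{odd}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A constructive solution of the directed Oberwolfach problem\\ for every order at least $10^9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the complete symmetric digraph $K_n^*$ can be decomposed into copies of any given directed $2$-factor of order $n\ge 10^9$. There is no restriction on the number of cycles or on their lengths, and cycles of length $2$ are allowed. The proof is constructive, and it reduces the directed Oberwolfach problem to an explicitly bounded finite set of cases.
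\end{abstract}

\section{Introduction}

Ringel's Oberwolfach problem (OP) of 1967 concerns $n$ guests who dine repeatedly at round tables of prescribed sizes, and asks that every two guests be neighbours exactly once. In the directed version, each guest must sit directly to the right of each other guest exactly once. Thus, if $F$ is a disjoint union of directed cycles on $n$ vertices, the \emph{directed Oberwolfach problem} $\OP^*(F)$ asks for a decomposition of the complete symmetric digraph $K_n^*$ into $n-1$ copies of $F$.

The OP has been solved constructively in many special cases, among them cycles of even lengths \cite{BD,Hag}, two cycles \cite{Tra} and orders up to $100$ \cite{Mes}. Glock, Joos, Kim, K\"uhn and Osthus \cite{GJKKO} solved it for all sufficiently large orders. Keevash and Staden \cite{KSt} proved a more general asymptotic theorem, which includes dense quasirandom digraphs and whose proof works with cycles of length at least $3$. Both proofs are probabilistic, and neither provides a bound on the order (see the discussion in \cite{BDL}).

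For the $\OP^*$, the case of equal tables was settled in a series of papers ending with that of Lacaze-Masmonteil \cite{Lac}, where the full history can be found.

\begin{theorem}[see \cite{Lac}]\label{T:uniform}
If all cycles of $F$ have the same length, then $\OP^*(F)$ has a solution unless the list of cycle lengths is $(4)$, $(6)$ or $(3,3)$.
\end{theorem}

The case of two tables was nearly settled by Kadri and \v{S}ajna \cite{KSa}, and was finished by Horsley and Lacaze-Masmonteil \cite{HL}.

\begin{theorem}[\cite{HL,KSa}]\label{T:two}
If $F$ has two cycles, then $\OP^*(F)$ has a solution unless both have length $3$.
\end{theorem}

Kadri and \v{S}ajna also showed how to extend a solution by one sufficiently long cycle or by sufficiently many $2$-cycles. More recently, Burgess, Danziger and Lacaze-Masmonteil \cite{BDL} settled the case in which all cycles are even and $n\equiv2\pmod 4$. For $n\le17$, the only exceptions are the three in Theorem~\ref{T:uniform} (see \cite{BDL}). Our result allows arbitrary tables.

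\begin{theorem}\label{T:main}
Let $F$ be a disjoint union of directed cycles, each of length at least $2$, on $n\ge10^9$ vertices. Then $\OP^*(F)$ has a solution.
\end{theorem}

When $F$ has no $2$-cycles, what Theorem~\ref{T:main} adds to the asymptotic theory of \cite{GJKKO,KSt} is the explicit bound and the construction. When $2$-cycles are allowed, we know of no earlier proof that the number of exceptions is finite. Forgetting directions gives the corresponding theorem for the twofold complete graph $2K_n$. The theorem stops short of a complete solution, since the orders $18\le n<10^9$ remain open in general. We have not optimized the bound.

Section~\ref{S:def} fixes terminology. Section~\ref{S:strategy} explains how a solution for part of $F$ can be extended to one for $F$, and develops the tools for doing so. Section~\ref{S:main} gives four constructions and combines them to prove Theorem~\ref{T:main}.

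\section{Key definitions}\label{S:def}

A \emph{$2$-factor} $F$ will mean a disjoint union of directed cycles of length at least $2$. It is \emph{solvable} if $\OP^*(F)$ has a solution. An \emph{$F$-factorization} of a digraph is a partition of its arcs into spanning copies of $F$. Directed cycles of lengths $2$ and $3$ are \emph{digons} and \emph{triangles}, and a cycle is \emph{long} if its length is at least $50$. We write $|F|$ for the order of $F$, $\odd(F)$ for its number of odd cycles, $\nu_\ell(F)$ for the number of vertices on its $\ell$-cycles, and $\lambda(F)$ for the number of vertices on its long cycles.

A \emph{$k$-path} is a directed path (dipath) with $k$ arcs, so a $0$-path is an isolated vertex. For a digraph $L$, we obtain $L^\circ$ by deleting the isolated vertices. If a digraph $S$ has vertices in $\Z$ or $\Z_m$, then the \emph{difference} of an arc $(y,y')$ is $y'-y$, and $S+t$ is the translate of $S$ by $t$.

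\begin{definition}
Let $J$ be an independent set of vertices in a $2$-factor $F$. We call $F-J$ a \emph{cut} of $F$, and we call the vertices of $J$ its \emph{joints}.
\end{definition}

The components of $F-J$ are $|J|$ dipaths and the cycles that avoid $J$, and it has $|F|-2|J|$ arcs. To \emph{insert a $k$-path} after a joint is to subdivide the arc leaving that joint with $k+2$ new vertices, the last of which becomes a joint. This lengthens one cycle by $k+2$ and adds one $k$-path to the cut.

\begin{definition}
A digraph is \emph{basic} if each component is a digon or a $k$-path with $k\le3$. A basic digraph is \emph{balanced} if its nontrivial dipaths can be divided into two families whose numbers of arcs differ by at most $1$.
\end{definition}

If a family of dipaths of length at most $3$ includes two $1$-paths, then it has a subfamily with any given number of arcs between $0$ and its total. In particular, a basic digraph with two $1$-paths is balanced. When there are no $3$-paths, one $1$-path is enough.

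\begin{definition}
Let $L$ be a cut with $v$ vertices and let $M$ be a set of size $v$. An \emph{$L$-scheme} on $M$ is a list of $v$ bijections from $V(L)$ to $M$, called \emph{rounds}, with the following properties. The $v$ images of $L$ are arc-disjoint, and each vertex in a dipath component of $L$ \emph{sweeps} $M$, meaning that it is mapped to each element of $M$ in exactly one round. The \emph{leave} of the scheme consists of the arcs of $K_M^*$ that lie in no image of $L$.
\end{definition}

\section{Overall strategy}\label{S:strategy}

We start from the following variant of the recursive construction of Kadri and \v{S}ajna \cite[Section~5]{KSa}. The difference is that we do not require the rounds to be related by a cyclic permutation.

\begin{lemma}\label{L:reduction}
Let $L$ be a cut of $F$ with set of joints $H$, and let $Y$ be the leave of an $L$-scheme on a set $M$ disjoint from $H$. Then $K^*_{H\cup M}$ decomposes into $K_H^*$, $Y$, and one copy of $F$ for each round. Hence $F$ is solvable if $F=F_1\cup F_2$, where $F_1$ is solvable, $|F_1|=|H|$, and $Y$ has an $F_2$-factorization.
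\end{lemma}

\begin{proof}
Extend each round by the identity on $H$. The in-neighbour and out-neighbour of each joint sweep $M$, so the resulting copies of $F$ use every arc between $H$ and $M$ exactly once. As $L$ has $|M|-|H|$ arcs, $Y$ has $|M|(|H|-1)$ arcs. So an $F_2$-factorization of $Y$ has $|H|-1$ factors, and these can be paired with the factors of an $F_1$-factorization of $K_H^*$.
\end{proof}

A scheme depends only on $L$, and not on how the joints link its dipaths into cycles. Once a third of the vertices are joints, $L$ can be taken to be basic, and the only significant trace of the cycle lengths is $\odd(F)$. Accordingly, we give three ways to apply Lemma~\ref{L:reduction}, suited to $\odd(F)\le0.19n$, to $0.19n<\odd(F)\le0.3n$, and to $\odd(F)>0.3n$. Repeating them concentrates $F$ on long cycles or on a single length. Long cycles may leave no $F_1$ of a useful order, so a fourth construction splits one cycle between $F_1$ and $F_2$.

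We first note that isolated vertices can be ignored when building a scheme.

\begin{lemma}\label{L:Konig}
Let $|M|=|V(L)|=v$. Suppose that $v$ injections from $V(L^\circ)$ to $M$ give arc-disjoint images of $L^\circ$, and that every vertex of $L^\circ$ sweeps $M$. Then they extend to an $L$-scheme. Moreover, for one fixed $x\in M$, we may prescribe bijectively which isolated vertex is mapped to $x$ in each round whose injection misses $x$.
\end{lemma}

\begin{proof}
Join each injection to the elements of $M$ that it misses. This bipartite graph is regular, and its degree is the number of isolated vertices of $L$. By K\"onig's theorem it decomposes into perfect matchings. These may be allotted to the isolated vertices in any order.
\end{proof}

\begin{lemma}\label{L:cut}
Let $F$ have order $n$, and let $e\equiv n\pmod2$ satisfy $\odd(F)\le e\le n/3$. Then $F$ has a basic cut with $e$ arcs. Furthermore:
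\begin{itemize}
\item[(a)] the cut can be chosen balanced, unless $F$ is a union of $4$-cycles;
\item[(b)] it can be chosen to have at least three $1$-paths if $n-\nu_2(F)-\nu_4(F)\ge15$ and $\odd(F)+6\le e\le n/3-2$;
\item[(c)] at most $\frac32(e-\odd(F))$ of its arcs lie outside its $1$-paths.
\end{itemize}
\end{lemma}

\begin{proof}
We need $j=(n-e)/2$ joints, and $n/3\le j\le(n-\odd(F))/2$. Give each $\ell$-cycle $\lfloor\ell/3\rfloor$ joints, and then distribute extra joints so that the total is $j$ and no $\ell$-cycle has more than $\lfloor\ell/2\rfloor$. Space the joints on each cycle as evenly as possible. The cut is basic, and a $3$-path arises only from a $5$-cycle with one joint.

(a) Give the extra joints to $5$-cycles first. If there are $c$ of these, there are at least $2c/3$ extra joints. So if some $5$-cycle receives none, then $c\ge3$ and at least two $5$-cycles receive one, which gives two $1$-paths. Thus the cut is balanced unless its nontrivial dipaths are an odd number of $2$-paths. Suppose that this is the case.

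If a $2$-path lies on a cycle of length at least $6$, move the joint following it back one step. Two dipaths of lengths $(2,0)$ or $(2,2)$ become dipaths of lengths $(1,1)$ or $(1,3)$, and the cut is now balanced. (In the second case a $2$-path remains, and $1+2=3$.) Otherwise all $2$-paths lie on $4$-cycles with one joint. If some cycle of length $\ell\ne4$ has $\ell/2$ joints, transfer one to such a $4$-cycle and respace. This gives an even number of $2$-paths if $\ell=2$, and two $1$-paths if $\ell\ge6$. In the remaining case $F$ consists of $4$-cycles and of at least one digon, and no digon has a joint. Since $j\ge n/3$, some $4$-cycle has two joints, and we transfer one of them to a digon.

(b) Three times over, delete a triangle or $5$-cycle, or shorten a cycle of length at least $6$ by $3$. This is possible because each step lowers the number of vertices outside digons and $4$-cycles by at most $7$. The result $F^-$ has $|F^-|\equiv e-3\pmod2$ and $\odd(F^-)\le e-3\le|F^-|/3$, so it has a basic cut with $e-3$ arcs. Each step can be undone so as to add one $1$-path, and possibly a $0$-path, to the cut.

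(c) A cycle that contributes $2t$ or $2t+1$ arcs to the cut contributes $2t$ to $e-\odd(F)$, and at most $3t$ arcs outside $1$-paths.
\end{proof}

We draw cuts along the familiar zigzag of Walecki. Let $(z_0,z_1,z_2,\ldots)=(0,1,-1,2,-2,\ldots)$, so that $Z_i=\{z_0,\ldots,z_i\}$ is an interval of $i+1$ integers. For $i\ge1$, the \emph{forward} and \emph{backward} arcs of \emph{index} $i$ are $(z_{i-1},z_i)$ and $(z_i,z_{i-1})$. Their differences are $i$ and $-i$ in some order. Let $D_m$ be the set of differences of the forward arcs of index at most $m/2$ and the backward arcs of index less than $m/2$. Then $D_m$ represents each nonzero residue modulo $m$ exactly once.

In a \emph{layout} of a balanced digraph $L$, each digon takes both arcs of one index, one family of dipaths is laid end to end along forward arcs, and the other is laid along backward arcs. The order within a family is ours to choose, and digons count as backward pieces. Working down from the highest index, we put the forward pieces alternately into digraphs $S_1$ and $S_2$, and the backward pieces alternately into $S_3$ and $S_4$. Pieces in the same $S_i$ are vertex-disjoint, so $L^\circ$ is isomorphic to the disjoint union of $S_1,\ldots,S_4$.

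\begin{lemma}\label{L:inner}
Let $m\ge3$ and let $L$ be balanced with $m-1$ arcs. If $m$ is even, suppose that some component has at least two arcs. Then $L$ has a layout that uses each difference in $D_m$ once and in which each $S_i$ lies in an interval of $m_i\le m/2+1$ integers, where $m_1+m_2=m_3+m_4=m$.
\end{lemma}

\begin{proof}
Let $s=\lfloor(m-1)/2\rfloor$. Let the larger family be forward, and give the digons the lowest indices. Then $S_3$ lies in $Z_s$ and $S_4$ lies in $Z_{s-1}$. If $m$ is odd, the same holds for $S_1$ and $S_2$.

If $m=2s+2$, then $S_1$ lies in $Z_{s+1}$, and it suffices to keep $S_2$ in $Z_{s-1}$. If the forward family has a dipath with at least two arcs, we lay it highest. Otherwise the forward family consists of $1$-paths. If there are digons, we give them the indices $s,s-1,\ldots$ instead. If there are none, the backward family has a $k$-path with $k\ge2$, which we exchange with $k$ forward $1$-paths and lay highest.
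\end{proof}

When using Lemma~\ref{L:inner}, we translate each $S_i$ so that it lies in $\{0,\ldots,m_i-1\}$.

\begin{lemma}\label{L:outer}
Let $d/2+12\le a<d$, and let $L$ be basic with $d-a$ arcs. Suppose that $L$ has at least three $1$-paths, or that $d$ is odd and $L$ is balanced. Then $L^\circ$ has a copy on $\Z_d$ that uses each difference in $D_d\setminus D_a$ once.
\end{lemma}

\begin{proof}
If $d$ is even, reserve a $1$-path for the difference $d/2$. What remains is balanced. With $s=\lfloor(d-1)/2\rfloor$, lay it out on the forward arcs with index in $(\lfloor a/2\rfloor,s]$ and the backward arcs with index in $(\lfloor(a-1)/2\rfloor,s]$. Let the larger family be backward, and give the digons the highest indices. Choose $\theta\in\{s,s+1\}$ so that $Z_{s-1}+\theta$ immediately follows $Z_s$. Modulo $d$, both $S_1\cup(S_2+\theta)$ and $S_3\cup(S_4+\theta)$ are disjoint unions.

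Let $\|y\|$ be the distance from $y$ to the nearest multiple of $d/2$. Every $z_i$ used has $\|z_i\|\ge a/4-1/2$, and $|\theta-d/2|\le1$. So every vertex $y$ of the two unions has $\|y\|\ge a/4-3/2\ge d/8+3/2$. Translate the second union by $\lfloor d/4\rfloor$. Since $\|y\|+\|y+d/4\|=d/4$, its vertices now satisfy $\|y\|<d/8$. The two unions are therefore disjoint. If $d$ is even, they also avoid $\lceil d/8\rceil$ and $\lceil d/8\rceil+d/2$, where we put the reserved $1$-path.
\end{proof}

\section{Main construction}\label{S:main}

\subsection{Few odd cycles}

Our first scheme moves pieces between two cyclic groups of unrelated orders. This frees it from divisibility conditions on $n$.

\begin{lemma}\label{L:few}
Let $F=F_1\cup F_2$, let $d=|F_1|-1$, and let $a=|F_2|-d$. Suppose that
\begin{equation}\label{E:few}
d/2+12\le a\le 2d/3-1,\qquad \odd(F)\le a-3,\qquad \odd(F_2)\le d-a-6.
\end{equation}
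Suppose also that $|F_2|-\nu_2(F_2)-\nu_4(F_2)\ge15$, or that $|F_1|$ is even and $F_2$ is not a union of $4$-cycles. If $F_1$ is solvable, then so is $F$.
\end{lemma}

\begin{proof}
We have $|F|=2d+a+1$. By Lemma~\ref{L:cut}(a), $F$ has a balanced cut $L$ with $a-1$ arcs, and so with $|F_1|$ joints. We may assume that some component has at least two arcs. Otherwise, as $a-1>\odd(F)$, some cycle carries two $1$-paths, and we replace them by a $2$-path and a $0$-path; at least two $1$-paths remain. Apply Lemma~\ref{L:inner} with $m=a$, and let $U=S_3\cup(S_4+m_3)$, which lies in $\{0,\ldots,a-1\}$.

Let $M$ be the disjoint union of $A=\Z_a$ and $B=\Z_d$. Let $c=\lfloor d/2\rfloor$, and let $T$ be any subset of $\Z_a$ of size $2a-d$. We place $S_1$, $S_2$ and $U$ in four phases, as follows. In each phase, the placements in $A$ may be paired with those in $B$ arbitrarily.
\[
\begin{array}{c|c|l|l}
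\text{phase}&\text{rounds}&\text{placed in }A&\text{placed in }B\\ \hline
1&a&U+t\quad(t\in\Z_a)&S_1+u,\ S_2+c+u\quad(d-a\le u<d)\\
2&d-a&S_1+t\quad(t\notin T)&S_2+c+u,\ U+c-a+u\quad(0\le u<d-a)\\
3&d-a&S_2+m_1+t\quad(t\notin T)&S_1+u,\ U-a+u\quad(0\le u<d-a)\\
4&2a-d&S_1+t,\ S_2+m_1+t\quad(t\in T)&\text{each remaining translate of }U
\end{array}
\]
The pieces in a round are disjoint, because $m_1+m_2=a$, $a/2+1\le c$ and $3a/2+1\le d$. The translates of $U$ in phases 2 and 3 are distinct because $d-a\le c$. So each of $S_1$, $S_2$ and $U$ takes every translate in $A$ once and every translate in $B$ once. Lemma~\ref{L:Konig} gives an $L$-scheme. It uses all arcs within $A$, and the arcs within $B$ whose difference lies in $D_a$.

Its leave $Y$ consists of all arcs between $A$ and $B$, and the arcs within $B$ whose difference lies in $D_d\setminus D_a$. By Lemma~\ref{L:cut}(a) or (b), $F_2$ has a cut with $d-a$ arcs to which Lemma~\ref{L:outer} applies. This cut has $d$ vertices and $a$ joints. Place it on $B$ by that lemma, with its isolated vertices on the unused elements, and place its joints on $A$. This gives a copy $G$ of $F_2$. Translating $B$ while fixing $A$ pointwise, we obtain an $F_2$-factorization $\{G+t:t\in\Z_d\}$ of $Y$. Now apply Lemma~\ref{L:reduction}.
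\end{proof}

For later use, note that if $n=|F|$ and $h=|F_1|$, then
\begin{equation}\label{E:param}
a=n-2h+1,\qquad d-a=3h-n-2,\qquad a-d/2=n-\tfrac52h+\tfrac32.
\end{equation}

\subsection{Long cycles}

To split a cycle between $F_1$ and $F_2$, we need a solution for $F_1$ in which one vertex always lies on a specified cycle. The next lemma provides one, even in the undirected setting.

\begin{lemma}\label{L:pointed}
Let $R$ be an undirected $2$-regular graph of order $h\equiv5\pmod8$ with $c$ cycles, each of length at least $7$, where $h\ge48c+5$. Specify one cycle of $R$. Then $K_h$ has an $R$-factorization in which some vertex $\infty$ lies on the specified cycle in every factor.
\end{lemma}

\begin{proof}
Write $h=4m+1$ and $m=2u+1$. Take $\infty$ and four copies $A,B,C,D$ of $\Z_m$, and denote the elements of $C$ and $D$ by $c_i$ and $d_i$. Let $W$ consist of all edges within $B\cup\{\infty\}$, all edges within $D\cup\{\infty\}$, and all edges between consecutive sets in the list $B,A,C,D$. The complement of $W$ has the same form for the list $A,D,B,C$. So it suffices to factorize $W$.

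Let the cycle lengths be $\ell_0,\ldots,\ell_{c-1}$, where $\ell_0$ belongs to the specified cycle. Choose integers $j_i$ with sum $u$ such that $0\le j_0\le(\ell_0-5)/7$ and $1\le j_i\le\ell_i/7$ for $i\ge1$. This is possible because $c-1\le u\le(h-5-6c)/7$.

For $i\ge1$, cycle $i$ will alternate between $j_i$ paths in $B$ and $j_i$ of the $u$ paths
\[c_{2t}\,d_t\,d_{-t}\,c_{-2t}\qquad(1\le t\le u),\]
with a vertex of $A$ between consecutive paths. Cycle $0$ is formed in the same way from $j_0+1$ paths in $B$, $j_0$ of the displayed paths, and the path $c_0d_0$, except that $\infty$ replaces the vertex of $A$ next to $d_0$. The bounds on the $j_i$ let us choose positive orders for the paths in $B$ so that all cycles have the right lengths. These $u+1$ paths then have $h-6u-4=m$ vertices and $u$ edges in total. Lay the nontrivial ones end to end along $z_0z_1\cdots z_u$. Alternate paths lie in $Z_u$ and $Z_{u-1}$, so after one translation they are disjoint in $B$ and have differences $\pm1,\ldots,\pm u$. The trivial paths take the unused vertices.

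The resulting copy of $R$ uses every nonzero difference within $B$, every nonzero difference within $D$, and every difference between $C$ and $D$ exactly once. Each vertex of $A$ has one neighbour in $B$ and one in $C$, and $\infty$ has one in $B$ and one in $D$. Translating $B$, $C$ and $D$ while fixing $A\cup\{\infty\}$ pointwise therefore factorizes $W$.
\end{proof}

\begin{lemma}\label{L:long}
Let $F$ have order $n\ge3\cdot10^5$. If $\lambda(F)\ge0.4n-300$ and $\odd(F)\le0.19n$, then $F$ is solvable.
\end{lemma}

\begin{proof}
\textbf{Step 1: splitting a cycle.} List the long cycles, and let $0=\sigma_0<\sigma_1<\cdots$ be the partial sums of their lengths. The interval $[0.4n-350,0.4n-315]$ contains four consecutive integers of the progression $5\pmod8$. They cannot all lie in one interval $[\sigma_k-14,\sigma_k+6]$, and they cannot meet two such intervals. So one of them, $h$, satisfies $\sigma_{k-1}+7\le h\le\sigma_k-15$ for some $k$.

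Replace the $k$th long cycle by cycles $C_1$ and $C_2$ of lengths $h-\sigma_{k-1}$ and $\sigma_k-h$. Let $F_1$ consist of $C_1$ and the first $k-1$ long cycles, and let $F_2$ consist of all other cycles, including $C_2$. As $k\le h/50+1$, Lemma~\ref{L:pointed} applies to the graph underlying $F_1$, with $C_1$ specified. Define $a$ and $d$ as in Lemma~\ref{L:few}. Then $d$ is even, \eqref{E:few} holds by \eqref{E:param}, and
\[a\ge0.2n+631,\qquad a-d/2<877.\]
Since $C_2$ has length at least $15$, the proof of Lemma~\ref{L:few} gives an $F_2$-factorization $\{G+t:t\in\Z_d\}$ of the digraph $Y$ on $A\cup B$. Let $x\in A$ be a joint on $C_2$, and let $y,y'\in B$ be its in-neighbour and out-neighbour in $G$.

\smallskip
\textbf{Step 2: choosing a cut of $F$.} Shorten one long cycle of $F$ by $21$. Then, $1760$ times, shorten one of the originally long cycles by $4$, keeping all their lengths at least $3$. The result has at most $0.19n+1\le a-3526$ odd cycles, so by Lemma~\ref{L:cut} it has a basic cut with $a-3526$ arcs. In forming this cut, give the extra joints to digons first. Then either the cut has no digons, or each cycle of length $\ell\ge3$ contributes at least $\ell/3$ arcs. In both cases its dipaths have more than $10^4$ arcs.

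Restore the $21$ vertices by inserting consecutive dipaths of lengths $1,0,0,1,0,1,1,1$, and restore the others by inserting $1760$ $2$-paths. This gives a basic cut $L$ of $F$ with $a-1$ arcs and a set $H$ of $h$ joints. Let $P_1,P_2,P_3$ be the last three $1$-paths in the displayed sequence, and let $\infty$ be the joint between $P_1$ and $P_2$.

Using the other two inserted $1$-paths, we can balance $L$ so that the inserted $2$-paths are forward and $P_1,P_2,P_3$ are backward. In the layout of Lemma~\ref{L:inner}, lay those $2$-paths highest. Then each of $S_1$ and $S_2$ misses $880$ vertices of $Z_{\lfloor a/2\rfloor}$, namely middle vertices of $2$-paths in the other. Hence
\begin{equation}\label{E:small}
|V(S_i)|\le a/2+1-880\le(d-a-1)/2\qquad(i=1,2).
\end{equation}
Lay $P_1,P_2,P_3$ consecutively, with $P_1$ in the middle. Let $p$ and $p'$ be the positions in $U$ of the in-neighbour and out-neighbour of $\infty$. Exchanging $P_2$ and $P_3$ changes $p'$ by $1$, so we may assume that
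\begin{equation}\label{E:parity}
p-y\not\equiv p'-y'\pmod2.
\end{equation}

\textbf{Step 3: choosing the scheme.} We use the four phases of Lemma~\ref{L:few}, so the leave is $Y$. Call a round \emph{marked} if it places $U+\tau$ in $B$ with $\tau$ even. There are $d/2$ marked rounds, and we arrange that $L^\circ$ misses $x$ in all of them. By \eqref{E:small}, more than $2a-d$ values of $t$ leave $x$ outside both $S_1+t$ and $S_2+m_1+t$, and we choose $T$ among these. Each of phases 2 and 3 has at most $(d-a+1)/2$ marked rounds and, by \eqref{E:small}, at least this many placements in $A$ that miss $x$. We pair the placements accordingly.

By \eqref{E:small}, $L$ has at least $a+1>d/2$ isolated vertices. By Lemma~\ref{L:Konig}, those mapped to $x$ in the marked rounds can form any set $\Sigma$ of $d/2$ isolated vertices. Let $Q$ and $Q'$ be the sets of joints that respectively precede and follow the vertices of $\Sigma$. These are subsets of $H\setminus\{\infty\}$ of size $d/2$. Let $\Sigma$ contain the first of the three inserted $0$-paths and exactly one of the other two. The two choices give values of $|Q\cap Q'|$ that differ by $1$, so we may assume that $|Q\setminus Q'|$ is even.

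We can now partition $H\setminus\{\infty\}$ into pairs, each of which lies in $Q\setminus Q'$, or lies in $Q'\setminus Q$, or has one vertex in $Q\cap Q'$ and the other outside $Q\cup Q'$. Place the factorization from Lemma~\ref{L:pointed} on $H$ so that these are the pairs of neighbours of $\infty$, and direct each factor in both ways. In the resulting $F_1$-factorization of $K_H^*$, each factor contains exactly one of the arcs
\[(b,\infty)\quad(b\in Q),\qquad(\infty,b')\quad(b'\in Q'),\]
and this arc lies on its copy of $C_1$. By \eqref{E:parity}, each factor $G+t$ contains exactly one of the arcs
\[(p+\tau,x),\qquad(x,p'+\tau)\qquad(\tau\text{ even}),\]
and this arc lies on its copy of $C_2$.

\smallskip
\textbf{Step 4: rejoining the cycle.} Lemma~\ref{L:reduction} gives a copy of $F$ for each round. The copy for a marked round $\tau$ contains arcs
\[(b,x),\quad(x,b'),\quad(p+\tau,\infty),\quad(\infty,p'+\tau),\]
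where $b$ and $b'$ run through $Q$ and $Q'$ as $\tau$ varies. Interchange $x$ and $\infty$ in this copy. It remains a copy of $F$, and these four arcs are replaced by $(b,\infty)$, $(\infty,b')$, $(p+\tau,x)$ and $(x,p'+\tau)$.

Take the union of the copy of $F_1$ containing $(b,\infty)$ and the copy of $F_2$ containing $(p+\tau,x)$, and replace these two arcs by $(b,x)$ and $(p+\tau,\infty)$. This merges $C_1$ with $C_2$ and so gives a copy of $F$. Do the same with the factors containing $(\infty,b')$ and $(x,p'+\tau)$, using $(x,b')$ and $(\infty,p'+\tau)$ in their place. Over all marked rounds, each copy of $F_1$ or $F_2$ is treated exactly once, and each arc is still used exactly once. We have an $F$-factorization of $K_n^*$.
\end{proof}

\subsection{Many odd cycles}

Let $K^*_{q,q,q}$ be the complete symmetric tripartite digraph with parts of size $q$.

\begin{lemma}\label{L:tripartite}
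Let $q$ be odd and let $F$ be any $2$-factor of order $3q$. Then $K^*_{q,q,q}$ has an $F$-factorization. Moreover, its factors form $q$ pairs with the following property. For each ordered pair of parts, the two parts can be labelled by $\Z_q$ so that the arcs from the first to the second in any one pair of factors are exactly those of one difference.
\end{lemma}

\begin{proof}
Let the parts be $A$, $B=\{b_i:i\in\Z_q\}$ and $C=\{c_i:i\in\Z_q\}$. For some $\kappa\in\{0,1\}$, we first partition the arcs $(b_i,c_i)$ and $(c_i,b_{i+\kappa})$ into spanning subdigraphs $L$ and $L'$ on $B\cup C$. We require that $L$ be isomorphic to a cut of $F$, and that some isomorphism from the reverse of $L$ to $L'$ preserve $B$ and $C$.

Suppose that $F$ has at most $q$ cycles, of lengths $\ell_i$. Choose $j_i$ with $1\le j_i\le\ell_i/2$ and sum $q$. There is a cut in which cycle $i$ gives one dipath of length $r_i=\ell_i-2j_i$ and $j_i-1$ isolated vertices, and $\sum r_i=q$. With $\kappa=1$, our arcs form a directed cycle of length $2q$. Divide it into consecutive dipaths of lengths $r_1,r_1,r_2,r_2,\ldots$, omitting zeros, and assign them alternately to $L$ and $L'$. The second dipath in each pair visits $B$ and $C$ in the reverse order of the first, as required.

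Suppose instead that $F$ has more than $q$ cycles. Then its number of digons exceeds $\sum(\ell_i-3)$, where the sums in this paragraph are over $\ell_i\ge3$. Since $3\lceil\ell/3\rceil-\ell\le2(\ell-3)$ for $\ell\ge3$, it follows that $\sum\lceil\ell_i/3\rceil\le q$. So $F$ has a cut with $q$ joints whose components are digons, $1$-paths and $0$-paths. If it has $z$ digons, then it has $q-2z$ $1$-paths. With $\kappa=0$, our arcs form $q$ digons. Give $z$ of them to $L$, give $z$ to $L'$, and share each of the others between $L$ and $L'$.

Extend $L$ to a copy $G$ of $F$ with joints $A$. Reversing $G$ and applying the isomorphism gives a copy $G'$ of $F$ that extends $L'$. Say that a joint has type $PQ$ if its in-neighbour lies in the part $P$ and its out-neighbour in the part $Q$. In $G$, the number of joints with out-neighbour in $B$ and the number with in-neighbour in $C$ both equal $q$ minus the number of arcs of $L$ from $C$ to $B$. So types $BB$ and $CC$ are equally frequent. In $G'$, exchange the joints of type $BB$ with those of type $CC$. Now, in $G\cup G'$, every joint has one in-neighbour and one out-neighbour in each of $B$ and $C$. All in-degrees and out-degrees are $2$, so the arcs of $G\cup G'$ from any part to any other form a perfect matching.

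For each of the six matchings, $A$ can be labelled so that the matching has a single difference. For $t\in\Z_q$, apply the permutation that fixes $A$ pointwise and sends $b_i$ to $b_{i+t}$ and $c_i$ to $c_{i+2t}$. It changes each of the six differences by $\pm t$ or $\pm2t$. As $q$ is odd, the images of $\{G,G'\}$ are the required pairs.
\end{proof}

\begin{lemma}\label{L:many}
Let $s\in\{4,5\}$ and let $q\ge3$ be odd. Let $F$, of order $n$, consist of $F_1$ and $s$ copies of a $2$-factor $F'$ of order $3q$. Suppose that $h=|F_1|$ is odd, that $2(s-1)q<h<2sq$, and that
\[0\le n-2h-\odd(F)\le\tfrac23(q-3).\]
If $F_1$ is solvable, then so is $F$.
\end{lemma}

\begin{proof}
Write $h-1=2sq-2r$, where $1\le r\le q$. Then $n-2h=sq+2r-1\le n/3$. By Lemma~\ref{L:cut}(c), $F$ has a cut $L$ with $h$ joints that consists of $(s-1)q+2r$ $1$-paths and a basic digraph with $q-1$ arcs and at least two $1$-paths. Apply Lemma~\ref{L:inner} to the latter with $m=q$.

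Let $\Gamma=\Z_3\times\mathbb F_s$, fix $\omega\in\mathbb F_s\setminus\{0,1\}$, and let $M$ be the disjoint union of sets $M_g$ of size $q$, for $g\in\Gamma$. For each $\beta\in\mathbb F_s$, the triples
\[\{(0,y),(1,y+\beta),(2,y+\omega\beta)\}\qquad(y\in\mathbb F_s)\]
partition $\Gamma$. Any two elements with different first coordinates lie together in exactly one triple. Apply Lemma~\ref{L:tripartite} for $F'$ to the three sets indexed by each triple. Keep all factors when $\beta\ne0$, and keep $q-r$ pairs of factors when $\beta=0$. The union $Y$ of the kept factors has a factorization into copies of $F-V(F_1)$. By Lemma~\ref{L:reduction}, it suffices to find an $L$-scheme with leave $Y$.

The arcs outside $Y$ are all arcs within each $M_g$, all arcs from $M_g$ to $M_{g+(0,y)}$ for $y\ne0$, and, under suitable labellings, the arcs of $r$ differences from $M_g$ to each of $M_{g\pm(1,0)}$. Write $i_y$ for $(i,y)$. The following ordered pairs are disjoint, avoid $g_1$ and $g_2$, and have each of the differences $(0,y)\ne0$ and $\pm(1,0)$ once:
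\[
\begin{array}{lll}
s=4:&(0_\omega,0_{\omega^2}),\ (1_1,1_{\omega^2}),\ (2_0,2_{\omega^2}),\ (0_0,1_0),\ (0_1,2_1);&g_1=1_\omega,\ g_2=2_\omega;\\
s=5:&(0_1,0_4),\ (0_2,0_3),\ (1_0,1_2),\ (1_4,1_3),\ (2_0,0_0),\ (2_1,1_1);&g_1=2_2,\ g_2=2_3.
\end{array}
\]
Allot $q$ of the $1$-paths to each of the first $s-1$ pairs, and $r$ to each of the last two.

We have a round for each $(g,t)\in\Gamma\times\Z_q$. For a listed pair $(f,f')$, label $M_{g+f}$ and $M_{g+f'}$, independently of $t$, so that the arcs outside $Y$ from the first to the second are those with difference in some set $E$. Map the allotted $1$-paths to the arcs $(\epsilon+t,2\epsilon+t)$ for $\epsilon\in E$, which are disjoint because $q$ is odd. Using one further fixed labelling of each set, place $(S_1\cup(S_2+m_1))+t$ in $M_{g+g_1}$ and $(S_3\cup(S_4+m_3))+t$ in $M_{g+g_2}$. Every vertex of $L^\circ$ sweeps $M$, and each arc outside $Y$ is used exactly once. Lemma~\ref{L:Konig} completes the scheme.
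\end{proof}

\subsection{Adding triangles}

A \emph{$4$-GDD of type $g^ju^1$} consists of a set partitioned into $j$ groups of size $g$ and one group of size $u$, together with blocks of size $4$. Two points lie in exactly one block if they belong to different groups, and in no block otherwise. The next statement is the work of many authors. It is contained in \cite[Theorem~1.2]{For} when $u\ne g$, and in \cite{BSH} when $u=g$.

\begin{theorem}[\cite{BSH,For}]\label{T:GDD}
Let $g\in\{1,2,7,11\}$, let $j\ge9$ be a multiple of $3$, and let $u\equiv g\pmod3$ with $0<u\le g(j-1)/2$. If $g$ is odd, suppose also that $j\equiv0$ or $2u+1\pmod4$. Then there is a $4$-GDD of type $g^ju^1$.
\end{theorem}

We adapt the classical passage from designs with block size $4$ to resolvable triple systems \cite{RW}.

\begin{lemma}\label{L:triangles}
Let $F_1$ be solvable of order $h$, and let $F$ consist of $F_1$ and $v/3$ triangles. Then $F$ is solvable if (a) $v\equiv0\pmod{12}$ and $v\ge2h+18$, or if (b) $v\ge8h+700$.
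\end{lemma}

\begin{proof}
Let $p=(h-3\,\odd(F_1))/2$, $i=\lfloor p/2\rfloor$ and $u=h-1-i$. Then $u\ge\max(i,1)$. Since $h\equiv2p\pmod3$, we have $u\equiv1\pmod3$ if $p$ is odd and $u\equiv2\pmod3$ if $p$ is even. We claim that $F$ is solvable whenever Theorem~\ref{T:GDD} gives a $4$-GDD of type $g^ju^1$ with $gj=v$.

Let $W$ be the group of size $u$, let $W_0\subseteq W$ have size $i$, and let $M$ be the set of the other points. For $w\in W$, the blocks through $w$ partition $M$ into triples. Directing these as triangles gives a permutation $\pi_w$ of $M$. For each $t\in M$, form a spanning digraph $L_t$ on $M$ from the following pieces.
\begin{itemize}
\item For $w\in W\setminus W_0$, take the arc $(\pi_w(t),\pi_w^2(t))$. For $w\in W_0$, take $\pi_w(t)$ and $\pi_w^2(t)$ as isolated vertices.
\item On each block within $M$, decompose $K_4^*$ into four triangles, one avoiding each point. If the block contains $t$, take the triangle that avoids $t$.
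\item On each group within $M$, decompose $K_g^*$ into $g$ spanning digraphs, indexed by the points of the group. Each is to consist of triangles and one dipath whose vertices sweep the group. Take the one indexed by $t$.
\end{itemize}
The last decomposition is trivial for $g=1$. For $g=7$, develop the isolated vertex $0$ and the triangles $(1,2,4)$ and $(6,5,3)$ modulo $7$. For $g\in\{2,11\}$, delete a vertex from a factorization of $K^*_{g+1}$ into triangles, given by Theorem~\ref{T:uniform}. Thus the dipath is a $0$-path if $p$ is odd and a $1$-path if $p$ is even.

Each $L_t$ consists of $p$ $0$-paths, $h-p$ $1$-paths, and triangles. It is therefore isomorphic to a cut $L$ of $F$ with $h$ joints: put as many joints as possible on $F_1$, which gives $p$ $0$-paths and $\odd(F_1)$ $1$-paths, and put the remaining joints on the added triangles. The $L_t$ form an $L$-scheme. Its leave is the union of the triangle factors $\pi_w^{-1}$ for $w\in W$ and $\pi_w$ for $w\in W_0$. The claim follows from Lemma~\ref{L:reduction}.

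Let $v\ge2h+18$. Taking $g\in\{1,2\}$ covers every even $v$ when $p$ is even, and every $v\equiv0$ or $2u+1\pmod4$ when $p$ is odd. This proves (a). For the other values in (b), first apply the claim with $g\in\{7,11\}$ and the least admissible $j\equiv2u+1\pmod4$. This adds an odd number $v_1\le2h+220$ of vertices, keeps $p$, and replaces $u$ by $u'=u+v_1$. We have $v-v_1\ge2(h+v_1)+18$. If $p$ is even, then $v-v_1$ is even. If $p$ is odd, then $v_1\equiv2u+3\equiv2u'+1\pmod4$, so $v-v_1\equiv0$ or $2u'+1\pmod4$. A second step with $g\in\{1,2\}$ proves (b).
\end{proof}

\subsection{Combining the constructions}

We first collect the cases at which the recursion stops.

\begin{lemma}\label{L:base}
A $2$-factor $F$ of order $n$ is solvable in each of the following cases.
\begin{itemize}
\item[(a)] $n\ge10^5$ and $\nu_\ell(F)\ge0.39n$ for some $\ell<50$, and either $\odd(F)\le0.16n$, or $\ell\in\{3,5\}$ and $\odd(F)\le0.215n$.
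\item[(b)] $n\ge3\cdot10^5$ and $\nu_2(F)+\nu_4(F)\ge0.55n$.
\item[(c)] $n\ge3\cdot10^5$ and $\lambda(F)+\nu_\ell(F)\ge0.95n$ for some $\ell<50$ with $\ell\ne3$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $0.389n\le|F_1|\le0.39n$. By \eqref{E:param}, condition \eqref{E:few} then holds provided that $\odd(F)\le0.215n$ and $\odd(F_2)\le0.16n$.

(a) Let $F_1$ consist of $\ell$-cycles and have even order in this range. It is solvable by Theorem~\ref{T:uniform}. If $\ell\in\{3,5\}$, then $\odd(F_2)\le0.215n-0.389n/5<0.16n$. So Lemma~\ref{L:few} applies unless $F_2$ is a union of $4$-cycles. In that event the hypothesis also holds for $\ell=4$, and we start again with this value. If $F_2$ is once more a union of $4$-cycles, then Theorem~\ref{T:uniform} applies to $F$.

(b) Here $\odd(F)\le0.15n$. Form $F_1$, with order in the same range, from digons and $4$-cycles, using first the length that covers more vertices. Then $F_1$ is solvable by (a). If $F_2$ is a union of $4$-cycles, then (a) applies to $F$. Otherwise Lemma~\ref{L:few} does.

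(c) If $\lambda(F)\ge0.4n$, then $\odd(F)\le(0.4/50+0.55/5+0.05/3)n<0.19n$, and Lemma~\ref{L:long} applies. Otherwise $\nu_\ell(F)>0.55n$. Then $\odd(F)\le(0.95/5+0.05/3)n<0.215n$ if $\ell=5$, and $\odd(F)\le(0.95/7+0.05/3)n<0.16n$ if $\ell\ne5$. So (a) applies.
\end{proof}

\begin{lemma}\label{L:induction}
Let $N=880\,000$. If $\lambda(F)+\nu_\ell(F)\ge N$ for some $\ell<50$ with $\ell\ne3$, then $F$ is solvable.
\end{lemma}

\begin{proof}
We use induction on $n=|F|\ge N$. List the cycles of $F$ with the long cycles first and the $\ell$-cycles next. Let $F_1\ne F$ be a union of cycles of $F$. Call it \emph{suitable} if $|F_1|\ge3\cdot10^5$ and it contains an initial segment of the list that covers at least $95\%$ of its vertices. A suitable $F_1$ is solvable. Indeed, induction applies if the segment contains all long cycles and all $\ell$-cycles, and Lemma~\ref{L:base}(c) applies if it does not.

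\smallskip
\noindent\textbf{Case 1.} Suppose that $\odd(F)\le0.19n$. By Lemmas~\ref{L:long} and \ref{L:base}(b), we may assume that $\lambda(F)<0.4n-300$ and $\nu_2(F)+\nu_4(F)<0.55n$. Then some initial segment $F_1$ has order between $0.4n-100$ and $0.4n-50$, and it is suitable. Condition \eqref{E:few} holds by \eqref{E:param}, and more than $0.05n$ vertices of $F_2$ lie outside digons and $4$-cycles. So Lemma~\ref{L:few} applies.

\smallskip
\noindent\textbf{Case 2.} Suppose that $0.19n<\odd(F)\le0.3n$, and let
\[h^*=\min\{(n-\odd(F))/2,\ 0.4n\}\ge0.35n.\]
First suppose that $\lambda(F)>h^*-6200$, so that $\lambda(F)>h^*-0.008n$. Counting odd cycles gives
\[\odd(F)\le\frac{\nu_3(F)}3+\frac{n-\lambda(F)-\nu_3(F)}5+\frac{\lambda(F)}{50}\le\frac{n-0.94\lambda(F)}3.\]
The outer inequality forces $\odd(F)<0.215n$, and hence $\lambda(F)>0.384n$. The first inequality then gives $\nu_3(F)>0.44n$, so Lemma~\ref{L:base}(a) applies.

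We may therefore take an initial segment $I$ that contains all long cycles and has order between $h^*-6250$ and $h^*-6200$. Choose $s\in\{4,5\}$ with $s\not\equiv n\pmod2$. Group the cycles outside $I$ into $s$-tuples of equal length, leaving over at most $4(2+3+\cdots+49)=4896$ vertices. Let $F''$ contain one cycle from each tuple, so that $s|F''|\ge n-h^*+1304$.

More than $0.05n$ odd cycles lie outside $I$. So $F''$ has three odd cycles whose lengths are congruent modulo $6$, and we begin a $2$-factor $F'$ with these. Any six cycles include a nonempty set whose total length is divisible by $6$. Add such sets from $F''$ to $F'$ until $s|F'|\ge n-h^*$. This happens at the latest when fewer than six cycles remain, since $s\cdot5\cdot49<1304$. Now $|F'|=3q$ with $q$ odd.

Obtain $F_1$ from $F$ by deleting the $s$ corresponding copies of $F'$. Its order $h$ is odd and satisfies $h^*-1470<h\le h^*$, so $F_1$ is suitable. We have $8n/23<h\le0.4n$, which gives $2(s-1)q<h<2sq$ and $q\ge0.04n$. Finally,
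\[0\le n-2h-\odd(F)\le0.01n+2940\le\tfrac23(q-3).\]
So Lemma~\ref{L:many} applies.

\smallskip
\noindent\textbf{Case 3.} Suppose that $\odd(F)>0.3n$. Since $\odd(F)\le\nu_3(F)/3+(n-\nu_3(F))/5$, we have $\nu_3(F)>3n/4$. Let $F_1$ consist of all cycles other than triangles, together with at most three triangles, so that $n-|F_1|\equiv0\pmod{12}$. Then $F_1$ is solvable by induction, and Lemma~\ref{L:triangles}(a) applies.
\end{proof}

Only $2$-factors with boundedly many vertices outside triangles remain.

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{T:main}}}]
By Lemma~\ref{L:induction}, we may assume that $\lambda(F)+\nu_\ell(F)<N$ for each of the $47$ lengths $\ell\in\{2,4,5,\ldots,49\}$. So every cycle has length less than $N$, and fewer than $47N$ vertices lie outside triangles.

We choose a union $E$ of cycles of $F$ with $|E|\equiv n\pmod3$. If $3$ divides $n$, take a triangle. Otherwise take either a triangle and a cycle of length congruent to $n$, or two cycles of lengths congruent to $-n$ modulo $3$; one of these options is available. Then $|E|<2N$, and $E$ is solvable by Theorem~\ref{T:uniform} or \ref{T:two}.

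Choose an odd $k$ with $2k+1\equiv n\pmod3$ and $13\,800\,000\le k\le13\,800\,005$. Adding triangles to $E$ gives a $2$-factor $E'$ of order $2k+1$, which is solvable by Lemma~\ref{L:triangles}(b). The cycles of $F$ outside $E$ that are not triangles have total length divisible by $3$ and less than $47N<3k$. Add triangles to them to obtain a $2$-factor $F'$ of order $3k$.

Take the affine plane of order $3$, keep one point $\infty$, and replace every other point by $k$ vertices. Place $K^*_{2k+1}$ on each line through $\infty$, and place $K^*_{k,k,k}$ on each other line. These digraphs decompose $K^*_{8k+1}$. In each parallel class, factorize the line through $\infty$ into copies of $E'$. By Lemma~\ref{L:tripartite}, factorize a second line into copies of $F'$ and the third into triangle factors. Each line gives $2k$ factors, so the union of $E'$, $F'$ and $k$ triangles is solvable.

This $2$-factor has order $8k+1$ and differs from $F$ only in its number of triangles. Since $9(8k+1)+700<10^9\le n$, Lemma~\ref{L:triangles}(b) shows that $F$ is solvable.
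\end{proof}

\end{document}
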